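\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,centering]{geometry}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\boldsymbol{A}}
\newcommand{\B}{\boldsymbol{B}}
\newcommand{\Z}{\boldsymbol{Z}}
\newcommand{\hh}{\mathcal{H}^{N-1}}
\newcommand{\LN}{\mathcal{L}^N}
\newcommand{\DG}{\mathcal{S}}
\newcommand{\Mp}{\mathcal{M}^+(\Omega)}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\BVl}{BV_{\loc}}
\newcommand{\Lipl}{\mathrm{Lip}_{\loc}}
\newcommand{\DMl}{\mathcal{DM}^\infty_{\loc}(\Omega)}
\newcommand{\ws}{\stackrel{*}{\rightharpoonup}}
\newcommand{\eps}{\varepsilon}
\newcommand{\res}{\mathbin{\llcorner}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
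\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Weak${}^*$ limits of pairings]{Weak${}^*$ limits of pairings between bounded divergence--measure vector fields and BV functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Divergence--measure fields, functions of bounded variation, semicontinuity, relaxation, De Giorgi's measure}
\subjclass[2020]{26B30, 49J45, 49Q15}

\begin{abstract}
We determine all the limits of the pairings between a bounded divergence-measure vector field and a weakly${}^*$ convergent sequence of $BV$ functions. They are characterized by a two-sided inequality involving the defect of the total variations and a local isoperimetric constant of the divergence. It follows that the characterization of the strictly semicontinuous pairings due to Crasta, De Cicco and Malusa holds with no domination or summability assumption. We also obtain necessary and sufficient conditions for weak${}^*$ semicontinuity, and exact relaxation formulas. The inequality fails for bounded fields whose divergence is not a measure, and this answers a question of Ficola and Schmidt in the negative.
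\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Anzellotti \cite{Anz} and Chen and Frid \cite{CF} gave a meaning to the product $\A\cdot Du$, where $\A$ is a bounded vector field whose divergence is a measure and $u$ is a bounded $BV$ function, by reading the Leibniz rule for $\Div(u\A)$ as a definition. Since $\Div\A$ may charge the jump set of $u$, one has to choose there a value between the approximate lower and upper limits $u^-$ and $u^+$. Crasta, De Cicco and Malusa \cite{CDM} allowed any Borel choice $\lambda\colon\Omega\to[0,1]$, and obtained the family of measures
\begin{equation}\label{f:pair}
(\A,Du)_\lambda=\Div(u\A)-u^\lambda\Div\A,
\qquad u^\lambda:=(1-\lambda)u^-+\lambda u^+ .
\end{equation}
Pairings of this kind are used in Gauss--Green formulas \cite{CD,CDS}, in the study of supersolutions of the $1$-Laplace equation \cite{SS}, and in prescribed mean curvature problems with measure data \cite{CL}.

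The family \eqref{f:pair} has a least element $(\A,Du)_{\min}$ and a greatest element $(\A,Du)_{\max}$. The main result of \cite{CDM}, Theorem~7.6, states that the inequality
\begin{equation}\label{f:lsc}
\int_\Omega\varphi\,d(\A,Du)_\lambda\le\liminf_n\int_\Omega\varphi\,d(\A,Du_n)_\lambda,
\qquad \varphi\in C_c^\infty(\Omega),\ \varphi\ge0,
\end{equation}
holds for all sequences such that
\begin{itemize}
\item[(a)] $u_n\to u$ strictly in $BV(\Omega)$,
\item[(b)] the functions $|u_n^\pm|$ have a common majorant in $L^1(\Omega,|\Div\A|)$,
\end{itemize}
if and only if $\lambda$ selects the least element. Both assumptions are restrictive. A bound on the energy gives only weak${}^*$ compactness, and (b) does not follow even from convergence in the $BV$ norm.

Later work has gone in two directions. The first one enlarges the class of pairings, to unbounded fields in \cite{CDS} and to nonlinear pairings in \cite{CDM2}, and proves semicontinuity along sequences whose pointwise values are assumed to be under control. Weak${}^*$ convergence is treated in \cite{CDvar}, for fields with divergence in $L^N$. The second one adds a term that compensates for the loss of semicontinuity. Schmidt \cite{Sch} proved that the sum of the perimeter and of a measure term is lower semicontinuous under a small-volume isoperimetric condition. Ficola and Schmidt \cite{FS,FS2} treated functionals with linear growth, under a global isoperimetric condition and for \textsl{admissible} measures, that is, measures whose total variation integrates every $BV$ function. The divergence of a bounded field need not be admissible.

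\medskip
In this paper we drop both (a) and (b), and we find all the possible limits of the pairings. Suppose that $u_n\to u$ in $L^1_\loc$ and $|Du_n|\ws|Du|+\sigma$. We call $\sigma$ the \textsl{defect} of the sequence; it vanishes under (a). Let
\[
\kappa_{\A}(x):=\lim_{r\to0}\ \sup\left\{\int\phi\,d\Div\A:\ \phi\in C_c^\infty(B_r(x)),\ \int|\nabla\phi|\,dy\le1\right\}.
\]
Our main result (Theorem~\ref{t:main}) says that, for every $u\in\BVl(\Omega)$, a measure $\nu$ is the limit of the pairings along some sequence converging to $u$ with defect $\sigma$ \emph{if and only if}
\begin{equation}\label{f:main0}
(\A,Du)_{\min}-\kappa_{\A}\,\sigma\ \le\ \nu\ \le\ (\A,Du)_{\max}+\kappa_{\A}\,\sigma .
\end{equation}
No summability with respect to $|\Div\A|$ is required of $u$ or of $u_n$, since the pairings extend by truncation to the whole of $\BVl(\Omega)$. The case $\sigma=0$ shows that (b) can be removed from the theorem of \cite{CDM}. The general case gives the exact weak${}^*$ relaxation of the pairing, with or without a total variation term.

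If (b) is kept and only (a) is dropped, there are fewer limits. We prove (Theorem~\ref{t:dom}) that they are exactly the measures
\begin{equation}\label{f:dom0}
\nu=\Div(u\A)-w\Div\A,\qquad\text{with}\quad \dist\big(w,[u^-,u^+]\big)\,\DG\le\sigma .
\end{equation}
Here $\DG$ is the $(N-1)$-dimensional measure introduced by De Giorgi for thin obstacle problems \cite{DCP,CDLP}. The same analysis yields a relaxation formula that needs no isoperimetric condition and applies to the nonlinear pairings of \cite{CDM2} (Theorem~\ref{t:relax}).

It is natural to ask whether \eqref{f:main0} holds for every bounded field, with $(\A,Du)_{\min}$ defined by relaxation under strict convergence. This is the local form of a problem left open in the introduction of \cite{FS}. We show in Example~\ref{e:nomeas} that the answer is negative. The inequality also fails for unbounded fields and for vector-valued functions.

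\medskip
The proofs rest on a sharp estimate, in terms of $\sigma$ and $\DG$, of the amount by which $u_n^\pm$ can leave the interval $[u^-,u^+]$ (Theorem~\ref{t:over}). It is a quantitative counterpart of the pointwise convergence theorems of Lahti \cite{La} and of Beck and Lahti \cite{BL}. For characteristic functions it is closely related to the semicontinuity theorem of \cite{Sch}, though our proof is different, and we pass from sets to functions by the coarea formula, as in \cite{FS}. For admissible measures, the necessity of \eqref{f:main0} with $\|\A\|_\infty$ in place of $\kappa_{\A}$ is in essence contained in \cite{FS}, where anisotropies and boundary data, which we do not consider, are also allowed. The relaxation of functionals with linear growth and a measure term goes back to \cite{CLP}, in a Sobolev setting, and to \cite{CDLP} for obstacles. Our splitting of a sequence into a bounded part and a concentrating part follows the usual pattern of concentration--compactness arguments.

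Section~\ref{s:prel} collects the known results that we use. Section~\ref{s:point} describes the limits of the pointwise values of a weakly${}^*$ convergent sequence. In Section~\ref{s:pair} we extend the pairings to $\BVl(\Omega)$ and study $\kappa_{\A}$. The characterizations \eqref{f:main0} and \eqref{f:dom0} are proved in Section~\ref{s:lim}. Section~\ref{s:sc} contains their consequences for semicontinuity and relaxation, and the examples.

\section{Notation and preliminary results}\label{s:prel}

We fix a nonempty open set $\Omega\subset\R^N$, $N\ge1$, and we refer to \cite{AFP} for the standard facts on measures and $BV$ functions. We write $E^0$ and $E^1$ for the sets of points where $E$ has Lebesgue density $0$ and $1$, $P(E)$ for the perimeter of $E$ in $\R^N$, and $s_+:=\max\{s,0\}$.

\subsection{Measures}
Radon measures are only required to be locally finite, and their weak${}^*$ convergence is tested against $C_c(\Omega)$. On the cone $\Mp$ of nonnegative Radon measures this convergence is metrizable, so diagonal arguments are available.

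Let $m\in\Mp$, $m\ll\hh$. The Borel set
\[
\Theta_m:=\Big\{x\in\Omega:\ \limsup_{r\to0}r^{1-N}m(B_r(x))>0\Big\}
\]
is $\sigma$-finite with respect to $\hh$. The \textsl{jump part} $m^j:=m\res\Theta_m$ has the same null sets as $\hh\res\Theta_m$. The \textsl{diffuse part} $m^d:=m-m^j$ vanishes on every set that is $\sigma$-finite with respect to $\hh$ (see \cite[Theorem~2.56]{AFP} and \cite[Section~2.1]{CDM}).

\subsection{Functions of bounded variation}
For $u\in\BVl(\Omega)$ let
\[
u^+(x):=\inf\{t:\ x\in\{u>t\}^0\},\qquad u^-(x):=\sup\{t:\ x\in\{u>t\}^1\}.
\]
Up to an $\hh$-null set, which we always disregard, every point is either a Lebesgue point, where $u^-=u^+=\widetilde u$, or a point of the countably $\hh$-rectifiable jump set $J_u$, where $u^-<u^+$ are the two traces. A \textsl{selection} is a Borel function $\lambda\colon\Omega\to[0,1]$, and $u^\lambda$ is defined as in \eqref{f:pair}. For a Borel function $w$ and for $v\in\BVl(\Omega)$ we set
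\[
d_u(w):=\dist\big(w,[u^-,u^+]\big),\qquad e(v,u):=(v^+-u^+)_++(u^--v^-)_+ .
\]
Notice that $d_u(v^\lambda)\le e(v,u)$ for every selection $\lambda$.

If $h$ is a nondecreasing Lipschitz function, then $h(u)^\pm=h(u^\pm)$. Let $T_k(s):=\max\{-k,\min\{s,k\}\}$ and $R_k(s):=s-T_k(s)$. By the coarea formula,
\begin{equation}\label{f:split}
|Du|=|DT_ku|+|DR_ku|,\qquad \lim_{k\to\infty}|DR_ku|(K)=0\quad\text{for every compact }K\subset\Omega.
\end{equation}

\begin{definition}
A sequence $(u_n)$ converges \textsl{weakly${}^*$} to $u$ in $\BVl(\Omega)$ if $u_n\to u$ in $L^1_\loc(\Omega)$ and the measures $|Du_n|$ are locally uniformly bounded. It converges \textsl{with defect} $\sigma$ if, in addition, $|Du_n|\ws|Du|+\sigma$. Given $m\in\Mp$ with $m\ll\hh$, the convergence is \textsl{$m$-dominated} if there exists $G\in L^1_\loc(\Omega,m)$ such that $|u_n^\pm|\le G$ and $|u^\pm|\le G$ $m$-a.e., for every $n$.
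\end{definition}

Every weakly${}^*$ convergent sequence has a subsequence with a defect, and $\sigma\ge0$ by the lower semicontinuity of the total variation. A strictly convergent sequence in $BV(\Omega)$ has defect $0$.

\subsection{De Giorgi's measure}
For $E\subset\R^N$ and $\eps>0$ let
\[
\DG_\eps(E):=\inf\Big\{P(U)+\frac{\LN(U)}{\eps}:\ U\supset E,\ U\text{ open}\Big\},
\qquad \DG(E):=\sup_{\eps>0}\DG_\eps(E).
\]
We use the following facts (see \cite[Chapter~4]{DCP} and \cite{CDLP}): $\DG$ is a Borel measure; there are positive constants $c_N,C_N$ such that
\[
c_N\hh\le\DG\le C_N\hh
\]
on Borel sets; and $\DG=2\hh$ on countably $\hh$-rectifiable Borel sets.

Hence every $m\in\Mp$ with $m\ll\hh$ satisfies $m^j=\vartheta_m\,\DG\res\Theta_m$ for a Borel function $\vartheta_m\colon\Theta_m\to(0,\infty)$. Setting $\Theta_m^k:=\{x\in\Theta_m:\ \vartheta_m(x)\ge1/k\}$, we have
\begin{equation}\label{f:below}
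\DG\res\Theta_m^k\le k\,m,\qquad k\,m^d\le\DG\qquad\text{for every }k\in\mathbb N .
\end{equation}

\begin{lemma}\label{l:DG}
Let $K\subset\Omega$ be compact.
\begin{itemize}
\item[(i)] If $v_n\in\Lipl(\Omega)$, $v_n\to0$ in $L^1_\loc(\Omega)$, $|\nabla v_n|\LN\ws\tau$, and $v_n\ge c>0$ on $K$ for large $n$, then $\tau(K)\ge c\,\DG(K)$.
\item[(ii)] If $\DG(K)<\infty$, there exist $\phi_n\in C_c^\infty(\Omega;[0,1])$, equal to $1$ on $K$ and supported in the $1/n$-neighborhood of $K$, such that $\phi_n\to0$ in $L^1(\Omega)$ and $|\nabla\phi_n|\LN\ws\DG\res K$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\psi\in C_c^\infty(\Omega;[0,1])$ be equal to $1$ on $K$. For $0<t<c$ and large $n$, the set $\{\psi v_n>t\}$ is open and contains $K$. By the coarea formula,
\[
c\,\DG_\eps(K)\le\int_\Omega|\nabla(\psi v_n)|\,dx+\frac1\eps\int_\Omega|\psi v_n|\,dx\ \longrightarrow\ \int_\Omega\psi\,d\tau .
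\]
Now let $\eps\to0$ and $\psi\searrow\chi_K$.

(ii) Let $\psi_n$ be a cut-off function as above, supported in the $1/n$-neighborhood of $K$. By the definition of $\DG$ there is an open set $U_n\supset K$ with
\[
P(U_n)+\|\nabla\psi_n\|_\infty\LN(U_n)\le\DG(K)+1/n .
\]
Let $\phi_n$ be the product of $\psi_n$ and of a mollification of $\chi_{U_n}$ that equals $1$ on $K$. Then $\int|\nabla\phi_n|\,dx\le\DG(K)+1/n$, and $\phi_n\to0$ in $L^1$ because $\LN(K)=0$. Any weak${}^*$ cluster point $\tau$ of $|\nabla\phi_n|\LN$ has mass at most $\DG(K)$. By (i), applied to the compact subsets of $K$, we have $\tau\ge\DG\res K$. Hence $\tau=\DG\res K$.
\end{proof}

\subsection{Divergence--measure fields}
From now on $\A$ belongs to $\DMl$, that is, $\A\in L^\infty_\loc(\Omega;\R^N)$ and
\[
\mu:=\Div\A
\]
is a Radon measure. Then $|\mu|\ll\hh$ \cite[Proposition~3.1]{CF}. We fix a Hahn decomposition $\Omega=\Omega^+\cup\Omega^-$ of $\mu=\mu^+-\mu^-$, and we write $\Theta_{\A}:=\Theta_{|\mu|}$, $\vartheta_{\A}:=\vartheta_{|\mu|}$ and $\Div^j\A:=\mu\res\Theta_{\A}$.

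If $u\in\BVl(\Omega)$ is bounded, then \eqref{f:pair} defines a Radon measure, and
\begin{equation}\label{f:bound}
|(\A,Du)_\lambda|\le\|\A\|_{L^\infty(U)}\,|Du|\qquad\text{in every open set }U\Subset\Omega
\end{equation}
(see \cite[Proposition~4.4]{CDM}).

\section{Pointwise behavior of weakly${}^*$ convergent sequences}\label{s:point}

In this section $I\subset\R$ is a closed interval with nonempty interior, possibly unbounded. We begin with two approximation lemmas. The first one is known: Comi and Leonardi \cite{CL} prove it in $BV(\Omega)$, with $\hh$-a.e.\ convergence. We include a short proof of the version that we need.

\begin{lemma}\label{l:approx}
Let $m\in\Mp$, $m\ll\hh$, let $u\in\BVl(\Omega;I)$ be bounded, and let $\lambda$ be a selection. There exist uniformly bounded functions $u_n\in C^\infty(\Omega;I)$ such that $u_n\to u$ with defect $0$ and $u_n\to u^\lambda$ in $L^1_\loc(\Omega,m)$.
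\end{lemma}

\begin{proof}
Extend $u$ outside $\Omega$ by a constant in $I$. Let $\rho_1,\dots,\rho_{2N}$ be smooth probability densities, supported in the open balls of radius $N^{-1/2}$ centered at the points $\pm e_1,\dots,\pm e_N$. Every open half-space whose boundary passes through the origin contains one of these balls. Set
\[
u_{j,\eps}(x):=\int u(x+\eps y)\rho_j(y)\,dy .
\]
As $\eps\to0$, $u_{j,\eps}\to u$ with defect $0$. Moreover, at every Lebesgue point and at every jump point, $u_{j,\eps}$ converges to a value $w_j$, and $\min_jw_j=u^-$, $\max_jw_j=u^+$. Hence $u^\lambda=\sum_j\psi_jw_j$, for some Borel functions $\psi_j\ge0$ with $\sum_j\psi_j=1$.

The map $(\psi_j)$ can be approximated in $L^1_\loc(\Omega,m)$ by smooth maps with values in the same simplex. By a diagonal argument it is then enough to attain the limit $\sum_j\psi_jw_j$ when the $\psi_j$ are smooth. In this case $v_\eps:=\sum_j\psi_ju_{j,\eps}$ tends to $u$ in $L^1_\loc(\Omega)$ and to $\sum_j\psi_jw_j$ in $L^1_\loc(\Omega,m)$. Since $\sum_j\nabla\psi_j=0$,
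\[
|\nabla v_\eps|\le\sum_j\psi_j|\nabla u_{j,\eps}|+\sum_j|\nabla\psi_j|\,|u_{j,\eps}-u| ,
\]
and the right-hand side converges weakly${}^*$ to $|Du|$. So the defect is $0$.
\end{proof}

\begin{lemma}\label{l:pad}
Let $v\in\Lipl(\Omega;I)$ and $\tau\in\Mp$, with $\tau\ge|\nabla v|\LN$. There exist $v_n\in\Lipl(\Omega;I)$ such that $v_n\to v$ locally uniformly and $|\nabla v_n|\LN\ws\tau$.
\end{lemma}

\begin{proof}
We may replace $v$ by $(1-\eps)v+\eps c$, with $c$ in the interior of $I$, and approximate $\tau-|\nabla v|\LN$ by finite sums of Dirac masses. By a diagonal argument, we can thus assume that $v$ takes values in the interior of $I$ and that $\tau=|\nabla v|\LN+\sum_{i=1}^lc_i\delta_{x_i}$. A suitable multiple of a rapidly oscillating function gives $\phi_{i,n}\in C_c^\infty(B_{1/n}(x_i))$ with $\|\phi_{i,n}\|_\infty\le1/n$ and $\int|\nabla\phi_{i,n}|\,dx=c_i$. For large $n$, take $v_n:=v+\sum_i\phi_{i,n}$.
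\end{proof}

The next estimate is the basis of all our lower bounds.

\begin{theorem}\label{t:over}
Let $m\in\Mp$ satisfy $m\le\DG$. Let $u_n,u\in\BVl(\Omega)$, and assume that $u_n\to u$ in $L^1_\loc(\Omega)$ and that $|u_n^\pm|,|u^\pm|\le G$ $m$-a.e., with $G\in L^1_\loc(\Omega,m)$. Then, for every $\varphi\in C_c(\Omega)$, $\varphi\ge0$,
\begin{equation}\label{f:over}
\int_\Omega\varphi\,d|Du|\le\liminf_n\left(\int_\Omega\varphi\,d|Du_n|-\int_\Omega\varphi\,e(u_n,u)\,dm\right).
\end{equation}
In particular, if $u_n\to u$ with defect $\sigma$, then
\begin{equation}\label{f:over2}
\limsup_n\int_\Omega\varphi\,e(u_n,u)\,dm\le\int_\Omega\varphi\,d\sigma .
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1.} Let $v_n\in\BVl(\Omega;[0,1])$ converge to $0$ with defect $\tau$, and let $v_n^+\to z$ weakly${}^*$ in $L^\infty(\Omega,m)$. We claim that $z\,m\le\tau$.

We may assume that $m$ has compact support. By Lemma~\ref{l:approx} with $\lambda\equiv1$ and a diagonal argument, we may also assume that the $v_n$ are smooth. By Mazur's lemma there are convex combinations $f_j$ of $\{v_n:\ n\ge j\}$ that converge to $z$ in $L^2(\Omega,m)$. They tend to $0$ in $L^1_\loc(\Omega)$. Passing to a subsequence, we have $f_j\to z$ $m$-a.e.\ and, by convexity, $|\nabla f_j|\LN\ws\tau'\le\tau$.

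Fix $c>0$, and let $K\subset\{z>c\}$ be a compact set on which $f_j\to z$ uniformly. Then $z$ is continuous on $K$, so $f_j\ge c$ on $K$ for large $j$. Lemma~\ref{l:DG}(i) gives
\[
\tau(K)\ge c\,\DG(K)\ge c\,m(K).
\]
By Egorov's theorem and inner regularity, $\tau\ge c\,m\res\{z>c\}$. Applying this on the sets $\{i\delta<z\le(i+1)\delta\}$, $i\geq 1$, and letting $\delta\to0$, we obtain the claim.

\smallskip
\emph{Step 2.} We prove \eqref{f:over} when $u_n=\chi_{E_n}$ and $u=\chi_E$. We may assume that the lower limit is a finite limit. Since $e(u_n,u)\le1$, the measures $|Du_n|$ are locally uniformly bounded in the open set $\Omega':=\{\varphi>0\}$. Let $v_n:=|u_n-u|$. Along a subsequence, in $\Omega'$,
\[
|Du_n|\ws|Du|+\sigma,\qquad |Dv_n|\ws\tau,\qquad v_n^+\to z\ \text{ weakly${}^*$ in }L^\infty(\Omega',m).
\]
From $|Dv_n|\le|Du_n|+|Du|$ we get $\tau\le\sigma+2|Du|$. The set $M:=\Omega'\cap(E^0\cup E^1)$ is $|Du|$-negligible. Hence Step~1, applied in $\Omega'$, gives $z\,m\res M\le\sigma$.

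The function $e(u_n,u)$ is the characteristic function of $(E^0\setminus E_n^0)\cup(E^1\setminus E_n^1)$. At each point of this set, the symmetric difference of $E_n$ and $E$ has positive upper density. Thus $e(u_n,u)\le v_n^+\chi_M$ in $\Omega'$, and
\[
\limsup_n\int_\Omega\varphi\,e(u_n,u)\,dm\le\int_M\varphi\,z\,dm\le\int_{\Omega'}\varphi\,d\sigma .
\]
On the other hand,
\[
\liminf_n\int_\Omega\varphi\,d|Du_n|\ge\int_\Omega\varphi\,d|Du|+\int_{\Omega'}\varphi\,d\sigma .
\]
In particular the last integral is finite, and \eqref{f:over} follows.

\smallskip
\emph{Step 3.} In the general case, let
\[
e_{n,t}:=\chi_{\{u^+<t<u_n^+\}}+\chi_{\{u_n^-<t<u^-\}} .
\]
Then $\int_\R e_{n,t}\,dt=e(u_n,u)$, and $e_{n,t}\le\chi_{\{G>|t|\}}$ $m$-a.e. For almost every $t$, the sets $\{u_n>t\}$ and $\{u>t\}$ have locally finite perimeter, $\chi_{\{u_n>t\}}\to\chi_{\{u>t\}}$ in $L^1_\loc(\Omega)$, and the sets $\{u_n^\pm=t\}$ and $\{u^\pm=t\}$ are $m$-negligible. For such $t$, the definition of the approximate limits gives $e_{n,t}=e(\chi_{\{u_n>t\}},\chi_{\{u>t\}})$ $m$-a.e. By Step~2,
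\[
\int_\Omega\varphi\,d|D\chi_{\{u>t\}}|\le\liminf_n\left(\int_\Omega\varphi\,d|D\chi_{\{u_n>t\}}|-\int_\Omega\varphi\,e_{n,t}\,dm\right).
\]
The term in parentheses is bounded from below by $-\int_{\{G>|t|\}}\varphi\,dm$, which is an integrable function of $t$. We integrate in $t$, and we conclude by Fatou's lemma and the coarea formula.
\end{proof}

\begin{remark}\label{r:diffuse}
The assumption $m\le\DG$ is necessary, as one sees by taking $u=0$ and the sequence of Lemma~\ref{l:DG}(ii). For a general $m\ll\hh$, \eqref{f:below} allows us to apply \eqref{f:over2} to $k\,m^d$ for every $k$. Since $m^d(J_u)=0$, weak${}^*$ $m$-dominated convergence implies that $u_n^\pm\to\widetilde u$ in $L^1_\loc(\Omega,m^d)$. When $m$ is the diffuse part of the variation of a $BV$ function, compare \cite[Theorem~1.2]{BL}.
\end{remark}

We can now describe all the limits of the pointwise values.

\begin{theorem}\label{t:values}
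Let $m,\sigma\in\Mp$, with $m\ll\hh$. Let $u\in\BVl(\Omega;I)$, and let $u^+$, $u^-$ and $w$ belong to $L^1_\loc(\Omega,m)$. The following are equivalent.
\begin{itemize}
\item[(i)] There exist $u_n\in\BVl(\Omega;I)$ and selections $\lambda_n$ such that $u_n\to u$ with defect $\sigma$, the convergence is $m$-dominated, and $u_n^{\lambda_n}\to w$ weakly in $L^1_\loc(\Omega,m)$.
\item[(ii)] The function $w$ has a Borel representative with values in $I$ such that $d_u(w)\,\DG\le\sigma$.
\item[(iii)] There exist $u_n\in\Lipl(\Omega;I)$ such that $u_n\to u$ with defect $\sigma$ and $u_n\to w$ strongly in $L^1_\loc(\Omega,m)$.
\end{itemize}
\end{theorem}

\begin{proof}
A strongly convergent sequence in $L^1_\loc(\Omega,m)$ has a dominated subsequence, so (iii) implies (i).

Assume (i). Let $m'$ be one of the measures $\DG\res\Theta_m^k$ and $k\,m^d$, so that $m'\le\DG$ and $m'\le k\,m$. For $\varphi\in C_c(\Omega)$, $\varphi\ge0$, the functional $w\mapsto\int\varphi\,d_u(w)\,dm'$ is convex and strongly continuous, hence weakly lower semicontinuous. By \eqref{f:over2},
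\[
\int_\Omega\varphi\,d_u(w)\,dm'\le\liminf_n\int_\Omega\varphi\,e(u_n,u)\,dm'\le\int_\Omega\varphi\,d\sigma .
\]
Letting $k\to\infty$, we find that $d_u(w)\,\DG\res\Theta_m\le\sigma$ and that $d_u(w)=0$ $m^d$-a.e. Moreover $w\in I$ $m$-a.e. Redefining $w$ as $u^-$ on a suitable $m$-null set, we obtain (ii).

Assume (ii). Let $\mathcal R$ be the closure, in $L^1_\loc(\Omega)\times\Mp\times L^1_\loc(\Omega,m)$, of the set of triples
\[
(v,\tau,v),\qquad v\in\Lipl(\Omega;I),\quad \tau\ge|\nabla v|\LN .
\]
By Lemma~\ref{l:pad}, every element of $\mathcal R$ is a limit of such triples with $\tau=|\nabla v|\LN$. So we have to show that $(u,|Du|+\sigma,w)\in\mathcal R$. For large $k$ we have $T_k(I)\subset I$ and
\[
|Du|+\sigma\ge|DT_ku|+d_{T_ku}(T_kw)\,\DG .
\]
Since $\mathcal R$ is closed, it is enough to consider the case in which $u$ and $w$ are bounded.

Write $w=u^\lambda+h$, where $u^\lambda$ is the point of $[u^-,u^+]$ closest to $w$. Then $|h|\,\DG\le\sigma$. By inner regularity, $h$ is the limit in $L^1_\loc(\Omega,m)$ of finite sums $h'=\sum_ic_i\chi_{K_i}$, with $c_i\ne0$, $K_i$ compact and pairwise disjoint, and $|h'|\le|h|$. Fix one such $h'$. We have $\DG(K_i)\le\sigma(K_i)/|c_i|<\infty$. Let $\phi_{i,n}$ be given by Lemma~\ref{l:DG}(ii) for $K_i$, let $u_n$ be given by Lemma~\ref{l:approx}, and let $\pi$ be the projection onto $I$. Set
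\[
v_n:=\pi\Big(u_n+\sum_ic_i\phi_{i,n}\Big),\qquad
\tau_n:=\Big(|\nabla u_n|+\sum_i|c_i|\,|\nabla\phi_{i,n}|\Big)\LN+\big(\sigma-|h'|\,\DG\big).
\]
Then $\tau_n\ge|\nabla v_n|\LN$. Since $\phi_{i,n}\to\chi_{K_i}$ pointwise, the triples $(v_n,\tau_n,v_n)$ converge to $(u,|Du|+\sigma,\pi(u^\lambda+h'))$, which therefore belongs to $\mathcal R$. Letting $h'\to h$, we obtain (iii).
\end{proof}

\section{Pairings with arbitrary BV functions}\label{s:pair}

In \cite{CDM} the pairings are defined when $u^\pm$ are summable with respect to $|\mu|$, and they are shown to be the limits of the pairings with the truncations of $u$. This limit exists in general.

\begin{proposition}\label{p:ext}
For every $u\in\BVl(\Omega)$ and every selection $\lambda$, the measures $(\A,DT_ku)_\lambda$ converge in total variation on compact sets. Their limit, denoted by $(\A,Du)_\lambda$, is linear in $\A$ and satisfies \eqref{f:bound}. It is given by \eqref{f:pair} whenever $u^\pm\in L^1_\loc(\Omega,|\mu|)$. Moreover $u^+-u^-\in L^1_\loc(\Omega,|\mu|)$, and
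\begin{gather}
(\A,Du)_\lambda=(\A,DT_ku)_\lambda+(\A,DR_ku)_\lambda,\label{f:add}\\
(\A,Du)_\lambda=(\A,Du)_0-\lambda\,(u^+-u^-)\,\mu .\label{f:lam}
\end{gather}
\end{proposition}

\begin{proof}
For $l>k$ we have $T_l=T_k+T_{l-k}\circ R_k$, and these three functions are nondecreasing. Hence $(T_lu)^\lambda=(T_ku)^\lambda+(T_{l-k}R_ku)^\lambda$, and
\[
(\A,DT_lu)_\lambda-(\A,DT_ku)_\lambda=(\A,DT_{l-k}R_ku)_\lambda .
\]
By \eqref{f:bound}, the total variation of the right-hand side in $U\Subset\Omega$ is at most $\|\A\|_{L^\infty(U)}|DR_ku|(U)$. The convergence follows from \eqref{f:split}, and letting $l\to\infty$ we get \eqref{f:add}. Linearity and \eqref{f:bound} pass to the limit. So does \eqref{f:pair}, by dominated convergence, under the stated assumption.

For $T_ku$, formula \eqref{f:lam} is immediate from \eqref{f:pair}. With $\lambda\equiv1$ it gives $(T_ku^+-T_ku^-)|\mu|\le2\|\A\|_{L^\infty(U)}|Du|$ in $U$. The remaining assertions follow by monotone convergence.
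\end{proof}

In particular $(\A,Du)_\lambda=\A\cdot\nabla u\,\LN$ if $u\in\Lipl(\Omega)$, and $(\A,Du)_\lambda=\Div(u\A)$ for all $u\in\BVl(\Omega)$ if $\mu=0$.

We denote by $(\A,Du)_{\min}$ and $(\A,Du)_{\max}$ the pairings corresponding to $\lambda=\chi_{\Omega^+}$ and $\lambda=\chi_{\Omega^-}$. By \eqref{f:lam},
\begin{equation}\label{f:gap}
(\A,Du)_\lambda-(\A,Du)_{\min}=(u^+-u^-)\big[(1-\lambda)\mu^++\lambda\mu^-\big].
\end{equation}
Thus, as $\lambda$ varies, $(\A,Du)_\lambda$ runs over all the measures lying between $(\A,Du)_{\min}$ and $(\A,Du)_{\max}$.

\begin{definition}
For an open ball $U\Subset\Omega$ and for $x\in\Omega$, let
\[
\kappa(U):=\sup\left\{\int_U\A\cdot\nabla\phi\,dx:\ \phi\in C_c^\infty(U),\ \int_U|\nabla\phi|\,dx\le1\right\},
\qquad
\kappa_{\A}(x):=\inf_{U\ni x}\kappa(U).
\]
\end{definition}

Since $\kappa(U)$ increases with $U$, this agrees with the definition given in the Introduction. The function $\kappa_{\A}$ depends only on $\mu$, and it is upper semicontinuous. It is locally bounded, because $\kappa(U)\le\|\A\|_{L^\infty(U)}$. The first part of the next lemma is a standard duality argument (see e.g.\ \cite{PT}).

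\begin{lemma}\label{l:kappa}
Let $U\Subset\Omega$ be an open ball. Then $\A=\B+\Z$ in $U$, with $\|\B\|_{L^\infty(U)}\le\kappa(U)$ and $\Div\Z=0$. Moreover, $|\mu|\le\kappa(U)\,\DG$ in $U$.
\end{lemma}

\begin{proof}
The functional $\nabla\phi\mapsto\int_U\A\cdot\nabla\phi\,dx$ has norm $\kappa(U)$ on a subspace of $L^1(U;\R^N)$. By the Hahn--Banach theorem it is represented by a field $\B$ with the same norm, and $\Div(\A-\B)=0$.

If $K\subset U$ is compact and $\DG(K)<\infty$, the functions of Lemma~\ref{l:DG}(ii) give
\[
|\mu(K)|=\lim_n\left|\int_U\phi_n\,d\mu\right|\le\kappa(U)\,\DG(K).
\]
We apply this to compact subsets of $U\cap\Omega^+$ and of $U\cap\Omega^-$, and we use inner regularity. (If $\kappa(U)=0$, then $\mu=0$ in $U$.)
\end{proof}

\section{Limits of pairings}\label{s:lim}

We say that a sequence $(u_n)\subset\BVl(\Omega)$ \textsl{generates} $(u,\sigma,\nu)$ if $u_n\to u$ with defect $\sigma$ and $(\A,Du_n)_{\lambda_n}\ws\nu$ for some selections $\lambda_n$. By \eqref{f:bound}, whatever the $\lambda_n$, every weakly${}^*$ convergent sequence has a subsequence that generates such a triple. For locally Lipschitz functions the selections play no role.

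We first consider dominated sequences. Recall that domination is automatic if the interval $I$ is bounded.

\begin{theorem}\label{t:dom}
Let $I$ be a closed interval with nonempty interior, and let $u\in\BVl(\Omega;I)$, with $u^\pm\in L^1_\loc(\Omega,|\mu|)$. Let $\sigma\in\Mp$ and let $\nu$ be a Radon measure. Then $(u,\sigma,\nu)$ is generated by a $|\mu|$-dominated sequence with values in $I$ if and only if
\begin{equation}\label{f:dom}
\nu=\Div(u\A)-w\,\mu\quad\text{for a Borel function }w\colon\Omega\to I\text{ such that }d_u(w)\,\DG\le\sigma .
\end{equation}
In this case the sequence can be taken in $\Lipl(\Omega;I)$.
\end{theorem}

\begin{proof}
A dominated sequence $(u_n^{\lambda_n})$ has a subsequence converging weakly in $L^1_\loc(\Omega,|\mu|)$ to some $w$. Passing to the limit in \eqref{f:pair}, in the sense of distributions, we get $\nu=\Div(u\A)-w\mu$. The bound on $w$ follows from Theorem~\ref{t:values}.

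Conversely, let $w$ be as in \eqref{f:dom}. By Lemma~\ref{l:kappa}, $d_u(w)$ is locally $|\mu|$-summable, and hence so is $w$. A dominated subsequence of the sequence given by Theorem~\ref{t:values}(iii) generates $(u,\sigma,\nu)$.
\end{proof}

We come to the main result.

\begin{theorem}\label{t:main}
Let $\A\in\DMl$, $u\in\BVl(\Omega)$ and $\sigma\in\Mp$, and let $\nu$ be a Radon measure. Then $(u,\sigma,\nu)$ is generated by a sequence in $\BVl(\Omega)$ if and only if
\begin{equation}\label{f:main}
(\A,Du)_{\min}-\kappa_{\A}\,\sigma\ \le\ \nu\ \le\ (\A,Du)_{\max}+\kappa_{\A}\,\sigma .
\end{equation}
In this case the sequence can be taken in $\Lipl(\Omega)$.
\end{theorem}

\begin{proof}
\emph{Necessity.} Let $(u_n)$ generate $(u,\sigma,\nu)$, with selections $\lambda_n$. Fix $k>0$ and a ball $U\Subset\Omega$, and let $L:=\|\A\|_{L^\infty(U)}$. Passing to a subsequence, we may assume that, with the same selections, $(T_ku_n)$ generates $(T_ku,\sigma',\nu')$ and $(R_ku_n)$ generates $(R_ku,\sigma'',\nu'')$. By \eqref{f:split} and \eqref{f:add},
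\[
\sigma=\sigma'+\sigma'',\qquad\nu=\nu'+\nu'' .
\]

Theorem~\ref{t:dom} applies to the bounded sequence $(T_ku_n)$, and gives $\nu'=\Div((T_ku)\A)-w\mu$. Write $w=(T_ku)^\lambda+h$, with $|h|=d_{T_ku}(w)$. Then $|h|\,\DG\le\sigma'$, so by Lemma~\ref{l:kappa}
\begin{equation}\label{f:p1}
|\nu'-(\A,DT_ku)_\lambda|=|h|\,|\mu|\le\kappa(U)\,\sigma'\qquad\text{in }U .
\end{equation}

To estimate $\nu''$, let $\A=\B+\Z$ in $U$ as in Lemma~\ref{l:kappa}. Then
\[
(\A,DR_ku_n)_{\lambda_n}=(\B,DR_ku_n)_{\lambda_n}+\Div\big((R_ku_n)\Z\big)\qquad\text{in }U .
\]
The total variation of the first term on the right is at most $\kappa(U)|DR_ku_n|$. The second term converges in the sense of distributions to $\Div((R_ku)\Z)=(\Z,DR_ku)_0$, whose total variation is at most $2L|DR_ku|$. Therefore
\begin{equation}\label{f:p2}
|\nu''|\le\kappa(U)\big(|DR_ku|+\sigma''\big)+2L\,|DR_ku|\qquad\text{in }U .
\end{equation}
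From \eqref{f:p1}, \eqref{f:p2} and \eqref{f:add} we obtain
\[
|\nu-(\A,Du)_\lambda|\le\kappa(U)\,\sigma+4L\,|DR_ku|\qquad\text{in }U .
\]
The selection $\lambda$ depends on $k$, but $(\A,Du)_\lambda$ always lies between the two extremal pairings. Letting $k\to\infty$, we obtain \eqref{f:main} in $U$, with $\kappa(U)$ in place of $\kappa_{\A}$.

It follows that the positive parts of $(\A,Du)_{\min}-\nu$ and of $\nu-(\A,Du)_{\max}$ have densities with respect to $\sigma$, and that these densities do not exceed $\kappa(U)$ $\sigma$-a.e.\ in $U$. Taking the infimum over the balls with rational center and radius, we get \eqref{f:main}.

\smallskip
\emph{Sufficiency.} Let $\alpha$ be a continuous function on $\Omega$ with $|\A|\le\alpha$ a.e. Consider the triples $(v,\tau,\eta)$ with $v\in L^1_\loc(\Omega)$, $\tau\in\Mp$ and $|\eta|\le\alpha\tau$. On this set, convergence in $L^1_\loc$ of $v$ together with weak${}^*$ convergence of $\tau$ and $\eta$ is metrizable, because $\eta$ can be replaced by the nonnegative measure $\eta+\alpha\tau$. Let $\mathcal K$ be the closure of the set of triples
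\[
(v,\ \tau,\ \A\cdot\nabla v\,\LN),\qquad v\in\Lipl(\Omega),\quad\tau\ge|\nabla v|\LN .
\]
Then $\mathcal K$ is a closed convex cone, and it is stable under increasing $\tau$. By Lemma~\ref{l:pad} and \eqref{f:pair}, every element of $\mathcal K$ is a limit of such triples with $\tau=|\nabla v|\LN$. So we have to show that $(u,|Du|+\sigma,\nu)\in\mathcal K$.

The measure $\max\{(\A,Du)_{\min},\min\{\nu,(\A,Du)_{\max}\}\}$ equals $(\A,Du)_\lambda$ for some selection $\lambda$. By \eqref{f:main}, the difference $\eta:=\nu-(\A,Du)_\lambda$ satisfies $|\eta|\le\kappa_{\A}\sigma$. It is enough to prove that
\[
\big(u,|Du|,(\A,Du)_\lambda\big)\in\mathcal K\qquad\text{and}\qquad(0,\sigma,\eta)\in\mathcal K .
\]
The first relation follows from Lemma~\ref{l:approx}, with $m=|\mu|$, if $u$ is bounded. In general it follows by truncation, using \eqref{f:split} and Proposition~\ref{p:ext}.

For the second one, fix $x\in\Omega$ and choose $\phi_n\in C_c^\infty(B_{1/n}(x))$ with
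\[
\int|\nabla\phi_n|\,dy=1,\qquad\int\A\cdot\nabla\phi_n\,dy\to\kappa_{\A}(x).
\]
Since $\|\phi_n\|_{L^1}\le2/n$, the sequences $(\pm\phi_n)$ show that $(0,\delta_x,\pm\kappa_{\A}(x)\delta_x)\in\mathcal K$. Hence
\begin{equation}\label{f:dirac}
(0,c\,\delta_x,s\,\delta_x)\in\mathcal K\qquad\text{whenever }c\geq 0,\ |s|\le c\,\kappa_{\A}(x).
\end{equation}
Now let $(K_j)$ be an exhaustion of $\Omega$ by compact sets, and split $K_j$ into finitely many Borel sets $Q$ of diameter less than $1/j$. In each $Q$ there is a point $x_Q$ such that
\[
\kappa_{\A}(x_Q)\,\sigma(Q)\ge\int_Q\kappa_{\A}\,d\sigma\ge|\eta(Q)| .
\]
By \eqref{f:dirac}, the triple $\big(0,\sum_Q\sigma(Q)\delta_{x_Q},\sum_Q\eta(Q)\delta_{x_Q}\big)$ belongs to $\mathcal K$. As $j\to\infty$, it converges to $(0,\sigma,\eta)$.
\end{proof}

\begin{remark}
Taking $\sigma=\delta_x$, we see that $\kappa_{\A}$ cannot be decreased in \eqref{f:main} at any single point. If $N=1$, then $\kappa_{\A}(x)=|\mu(\{x\})|/2$.
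\end{remark}

\section{Semicontinuity results}\label{s:sc}

Let $\Lambda_{\rm lsc}$ be the family of the selections $\lambda$ such that the measure $(1-\lambda)\mu^++\lambda\mu^-$ vanishes on every countably $\hh$-rectifiable set. Equivalently, on the rectifiable part of $\Theta_{\A}$, one has $\lambda=1$ $\hh$-a.e.\ in $\Omega^+$ and $\lambda=0$ $\hh$-a.e.\ in $\Omega^-$. This is the family introduced in \cite{CDM}. We state only results on lower semicontinuity; those on upper semicontinuity follow by changing $\A$ into $-\A$.

The first consequence of Theorem~\ref{t:main} is the theorem of \cite{CDM} without assumption (b).

\begin{corollary}\label{c:strict}
For a selection $\lambda$ the following are equivalent:
\begin{itemize}
\item[(i)] $\lambda\in\Lambda_{\rm lsc}$;
\item[(ii)] $(\A,Du)_\lambda=(\A,Du)_{\min}$ for every $u\in\BVl(\Omega)$;
\item[(iii)] \eqref{f:lsc} holds whenever $u_n\to u$ in $\BVl(\Omega)$ with defect $0$.
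\end{itemize}
If these conditions hold, $\A\in L^\infty(\Omega;\R^N)$, and $u_n\to u$ strictly in $BV(\Omega)$, then \eqref{f:lsc} holds for every bounded continuous $\varphi\ge0$.
\end{corollary}

\begin{proof}
The set $J_u$ is countably rectifiable, and every $C^1$ hypersurface is locally contained in the jump set of a characteristic function in $\BVl(\Omega)$. So (i) and (ii) are equivalent by \eqref{f:gap}. By Theorem~\ref{t:main}, $(\A,Du)_{\min}$ is the least limit of the pairings along sequences with defect $0$, and it is attained. This gives the equivalence of (ii) and (iii).

For the last assertion, let $\psi\in C_c(\Omega;[0,1])$. Then \eqref{f:lsc} holds for $\varphi\psi$. By \eqref{f:bound}, the contribution of $\varphi(1-\psi)$ is at most $\|\varphi\|_\infty\|\A\|_\infty\int(1-\psi)\,d|Du_n|$. The last integral converges to $\int(1-\psi)\,d|Du|$, which can be made arbitrarily small.
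\end{proof}

Next we allow arbitrary weakly${}^*$ convergent sequences. For a functional $\mathcal F$, we denote by $\overline{\mathcal F}(u)$ the infimum of $\liminf_n\mathcal F(u_n)$ over all sequences in the domain of $\mathcal F$ that converge weakly${}^*$ to $u$.

\begin{corollary}\label{c:pen}
Let $g,\varphi\in C_c(\Omega)$ be nonnegative, let $\lambda$ be a selection, and let
\begin{equation}\label{f:F}
\mathcal F(u):=\int_\Omega g\,d|Du|+\int_\Omega\varphi\,d(\A,Du)_\lambda,\qquad u\in\BVl(\Omega).
\end{equation}
If $\kappa_{\A}\varphi\le g$ at every point of $\Omega$, then
\[
\overline{\mathcal F}(u)=\int_\Omega g\,d|Du|+\int_\Omega\varphi\,d(\A,Du)_{\min}.
\]
Otherwise $\overline{\mathcal F}\equiv-\infty$. In particular, for $\lambda\in\Lambda_{\rm lsc}$, $\mathcal F$ is sequentially weakly${}^*$ lower semicontinuous if and only if $\kappa_{\A}\varphi\le g$.
\end{corollary}

\begin{proof}
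By Theorem~\ref{t:main},
\[
\overline{\mathcal F}(u)=\int_\Omega g\,d|Du|+\int_\Omega\varphi\,d(\A,Du)_{\min}+\inf_{\sigma\in\Mp}\int_\Omega(g-\kappa_{\A}\varphi)\,d\sigma ,
\]
and the infimum is $0$ in the first case and $-\infty$ in the second.
\end{proof}

\begin{remark}\label{r:L1}
If $\|\A\|_\infty\le1$, $g=\varphi$ and $\lambda\in\Lambda_{\rm lsc}$, then $\mathcal F$ is even lower semicontinuous in $L^1_\loc(\Omega)$, with no admissibility assumption on $\mu$. Indeed, the measure $|Du|+(\A,Du)_\lambda$ is nonnegative, so $\mathcal F(u)=\sup_k\mathcal F(T_ku)$ by \eqref{f:split} and \eqref{f:add}. Approximating $\varphi$ from below, we are reduced to uniformly bounded sequences and to $\varphi\in C_c^1(\Omega)$. Then the pairing term is bounded, by \eqref{f:pair}, and a sequence on which $\mathcal F$ is bounded converges weakly${}^*$ in $\BVl(\{\varphi>0\})$. It remains to apply Corollary~\ref{c:pen} in this open set, to the weight $(\varphi-\delta)_+$, and to let $\delta\to0$.
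\end{remark}

Without a total variation term, weak${}^*$ semicontinuity forces continuity.

\begin{corollary}\label{c:cont}
Let $\lambda$ be any selection.
\begin{itemize}
\item[(i)] Inequality \eqref{f:lsc} holds along all weakly${}^*$ convergent $|\mu|$-dominated sequences if and only if $\Div^j\A=0$.
\item[(ii)] Inequality \eqref{f:lsc} holds along all weakly${}^*$ convergent sequences if and only if $\kappa_{\A}\equiv0$. This happens if and only if $\mu$ is the divergence of a continuous vector field.
\end{itemize}
In both cases, $(\A,Du_n)_\lambda\ws(\A,Du)_\lambda$ along the sequences in question.
\end{corollary}

\begin{proof}
(i) In \eqref{f:dom}, the set $\{d_u(w)>0\}$ is $\sigma$-finite with respect to $\hh$, and so is $J_u$. If $\Div^j\A=0$, it follows that $w=\widetilde u$ $|\mu|$-a.e., hence $\nu=(\A,Du)_\lambda$. Otherwise there is a compact set $K$ with $\DG(K)<\infty$ and $\mu(K)\ne0$. Apply Theorem~\ref{t:dom} with $I=[-1,1]$, $u=0$, $w=\operatorname{sign}(\mu(K))\chi_K$ and $\sigma=\DG\res K$. The resulting sequence violates \eqref{f:lsc} if $\varphi=1$ on $K$.

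(ii) The condition $\kappa_{\A}\equiv0$ is necessary by Corollary~\ref{c:pen} with $g=0$. If it holds, then $\mu$ vanishes on sets of finite $\hh$ measure, by Lemma~\ref{l:kappa}. Hence the two extremal pairings coincide, and \eqref{f:main} gives the convergence of the pairings.

In particular, $\int\phi_n\,d\mu\to0$ whenever the $\phi_n\in C_c^\infty(\Omega)$ are supported in a fixed compact set, tend to $0$ in $L^1$, and have gradients bounded in $L^1$. By the main theorem of De Pauw and Pfeffer \cite{DP}, a distribution has this property exactly when it is the divergence of a continuous field on $\Omega$. Conversely, if $\mu=\Div\boldsymbol C$ with $\boldsymbol C$ continuous, then $\kappa(U)\le\sup_U|\boldsymbol C-\boldsymbol C(x)|$ for $x\in U$, so $\kappa_{\A}\equiv0$.
\end{proof}

Under a constraint $a\le u\le b$ the relaxed functional is always finite. We compute it for a general nonlinear measure term.

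\begin{theorem}\label{t:relax}
Let $m\in\Mp$ be finite, $m\ll\hh$, and let $I=[a,b]$, $a<b$. Let $F\colon\Omega\times I\to\R$ be a bounded Borel function, continuous in the second variable. Let $g\in C_c(\Omega)$, $g\ge0$, let $\lambda$ be a selection, and set
\[
\mathcal G(u):=\int_\Omega g\,d|Du|-\int_\Omega F(x,u^\lambda)\,dm,\qquad u\in\BVl(\Omega;I).
\]
Then
\begin{equation}\label{f:relax}
\overline{\mathcal G}(u)=\int_\Omega g\,d|Du|-\int_\Omega F(x,\widetilde u)\,dm^d-\int_{\Theta_m}F_u^\sharp\,dm ,
\end{equation}
where
\[
F_u^\sharp(x):=\max_{t\in I}\Big\{F(x,t)-\frac{g(x)}{\vartheta_m(x)}\dist\big(t,[u^-(x),u^+(x)]\big)\Big\}.
\]
The same value is obtained if only locally Lipschitz sequences are allowed.
\end{theorem}

\begin{proof}
Notice that $|F_u^\sharp|\le\sup|F|$ and that $m(\Theta_m\setminus\Theta_m^k)\to0$ as $k\to\infty$.

Let $u_n\to u$ with defect $\sigma$. By Remark~\ref{r:diffuse}, $\int F(x,u_n^\lambda)\,dm^d\to\int F(x,\widetilde u)\,dm^d$. On $\Theta_m$ we have $F(x,u_n^\lambda)\le F_u^\sharp+(g/\vartheta_m)\,e(u_n,u)$. Applying \eqref{f:over2} to the measure $\DG\res\Theta_m^k$, we get
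\[
\limsup_n\int_{\Theta_m^k}F(x,u_n^\lambda)\,dm\le\int_{\Theta_m^k}F_u^\sharp\,dm+\int_\Omega g\,d\sigma .
\]
Since $\int g\,d|Du_n|\to\int g\,d(|Du|+\sigma)$, letting $k\to\infty$ gives the inequality $\ge$ in \eqref{f:relax}.

For the opposite inequality, let $w_k(x)$ be the smallest maximizer in the definition of $F_u^\sharp(x)$ if $x\in\Theta_m^k$, and let $w_k:=u^-$ elsewhere. This is a Borel function, and $\sigma_k:=d_u(w_k)\,\DG$ is a finite measure by \eqref{f:below}. Along the sequence given by Theorem~\ref{t:values}(iii) for $w_k$ and $\sigma_k$, the values $\mathcal G(u_n)$ converge to
\[
\int_\Omega g\,d|Du|-\int_{\Omega\setminus\Theta_m^k}F(x,u^-)\,dm-\int_{\Theta_m^k}F_u^\sharp\,dm .
\]
We conclude by letting $k\to\infty$.
\end{proof}

\begin{remark}
The nonlinear pairings of \cite{CDM2} have the form $\Div(\B(x,u))-F(x,u^\lambda)\,m$, where $\Div_x\B(\cdot,t)=F(\cdot,t)\,m$. Once tested with $\varphi\in C_c^1(\Omega)$, the first term is continuous with respect to $L^1_\loc$ convergence. So Theorem~\ref{t:relax}, applied to $\varphi F$, gives their weak${}^*$ relaxation in $\BVl(\Omega;[a,b])$. In the linear case, the relaxation of the restriction of \eqref{f:F} to this class is
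\[
\int_\Omega g\,d|Du|+\int_\Omega\varphi\,d(\A,Du)_{\min}-\int_{\Theta_{\A}}\ell_u\,(\vartheta_{\A}\varphi-g)_+\,d\DG ,
\]
where $\ell_u:=b-u^+$ in $\Omega^+$ and $\ell_u:=u^--a$ in $\Omega^-$. Thus, for bounded sequences, the role of $\kappa_{\A}$ is taken by $\vartheta_{\A}$. On a rectifiable set, $\vartheta_{\A}$ is half the absolute value of the jump of the normal trace of $\A$.
\end{remark}

\begin{example}
Assumption (a) does not imply (b). We use a field of the type considered in \cite[Example~3.3]{CDM}. In $\Omega=B_1\subset\R^2$, let $r_j:=j^{-2}$ and $\A(x):=(-1)^jx/|x|$ for $r_{j+1}\le|x|<r_j$. Then $|\mu|(\Omega)<\infty$ and $|\mu|(B_{r_n})\ge4\pi/(n+1)$. The functions $u_n:=n^{3/2}\chi_{B_{r_n}}$ tend to $0$ in the $BV$ norm, while $\int u_n^-\,d|\mu|\to\infty$. So no subsequence satisfies (b).
\end{example}

\begin{example}
The conditions for continuity under the three types of convergence are all different. If $N\ge2$ and $\A(x)=x/|x|$, then $\mu\ll\LN$, while radial monotone test functions give $\kappa_{\A}(0)=1$. The pairing is continuous along dominated weakly${}^*$ convergent sequences, but it is not weakly${}^*$ semicontinuous.

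Next, let $K\subset\R^2$ be the four-corner Cantor set, which is purely unrectifiable and has positive length. Since $\mathcal H^1(K\cap B_r(x))\le Cr$, we have $|\int_K\phi\,d\mathcal H^1|\le C'\int|\nabla\phi|\,dx$ for all test functions \cite{MZ}. By the Hahn--Banach theorem, $\mathcal H^1\res K=\Div\A$ for a bounded field $\A$. All the pairings coincide, and by Theorem~\ref{t:main} they are continuous under strict convergence. By Corollary~\ref{c:cont}(i) and its proof, they are not semicontinuous along uniformly bounded weakly${}^*$ convergent sequences.
\end{example}

The last two examples show that the assumptions of Theorem~\ref{t:main} cannot be dropped.

\begin{example}[Fields whose divergence is not a measure]\label{e:nomeas}
Let $\Omega=(-2,2)^2$, let $u$ be the characteristic function of $(0,1)\times(-1,0)$, and let $z_n(t):=\dist(t,2^{-n}\mathbb Z)$. Define
\[
\A(x):=-z_n'(x_1)\,e_1\quad\text{in }L_n:=(0,1)\times(2^{-n},2^{1-n}),\ n\ge1,
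\]
and $\A:=0$ elsewhere, so that $\|\A\|_\infty=1$. If $v_n\in W^{1,1}(\Omega)$ converge strictly to $u$, then $|\partial_1v_n|\mathcal L^2\ws|D_1u|$ by Reshetnyak's continuity theorem \cite[Theorem~2.39]{AFP}. Since $|D_1u|([0,1]^2)=0$, we get $\int|\A\cdot\nabla v_n|\,dx\to0$. So the only possible value for $(\A,Du)_{\min}$ is $0$.

Now fix $s\in(0,1]$, and let
\[
E_n:=\big\{0<x_1<1,\ -1<x_2<\tfrac54\,2^{-n}+s\,z_n(x_1)\big\}.
\]
The upper side of $E_n$ lies in $L_n$. On it, $D\chi_{E_n}=(s\,z_n',-1)\,dx_1$, and $\A$ is locally constant away from finitely many points. The lateral sides meet the support of $\A$ in sets whose length tends to $0$. Mollifying $\chi_{E_n}$ at a small enough scale, we obtain $u_n\in C_c^\infty(\Omega;[0,1])$ such that $u_n\to u$ in $L^1(\Omega)$ and
\[
\int_\Omega|\nabla u_n|\,dx\to|Du|(\Omega)+\sqrt{1+s^2}-1,\qquad\int_\Omega\A\cdot\nabla u_n\,dx\to-s .
\]
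The defect has mass at most $s^2/2$, and $s$ is arbitrary. Hence no inequality of the form $\nu\ge-C\sigma$ can hold.

Ficola and Schmidt \cite[Section~1]{FS} consider a distribution of norm at most $1$ in $W^{-1,\infty}(\Omega)$, extend it to $BV(\Omega)$ by relaxation under strict convergence, and ask whether its sum with the total variation is lower semicontinuous in $L^1(\Omega)$. Take the distribution $-\Div\A$ and the boundary datum $0$. The sum equals $4$ at $u$, while its upper limit along $(u_n)$ is at most $3+\sqrt{1+s^2}-s<4$. So the answer is negative, in contrast with Remark~\ref{r:L1}. Choosing $s$ small, we see that it remains negative for every nonzero multiple of $\A$ with a positive factor, however small.
\end{example}

\begin{example}[Unbounded fields and vector-valued functions]
Let $\A\in L^1_\loc(\Omega;\R^N)$, and assume that $\kappa_{\A}(x)=\infty$ at some point. Then there exist $\phi_n\in C_c^\infty(B_{1/n}(x))$ with $\int|\nabla\phi_n|\,dy\to0$ and $\int\A\cdot\nabla\phi_n\,dy=-1$. So \eqref{f:lsc} fails under (a) alone. By the first part of the proof of Lemma~\ref{l:kappa}, assumption (b) can therefore be removed only if $\A$ is locally bounded up to a divergence-free field.

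Finally, let $N=1$, $u:=(\chi_{(0,\infty)},0)$ and $\A:=(0,\chi_{(0,\infty)})$, and define the pairings componentwise. They all vanish at $u$. Let $u_n$ be equal to $u$ for $|x|\ge1/n$, equal to $(1/2,s)$ at $0$, and affine in between. With respect to the Euclidean norm the defect is $(\sqrt{1+4s^2}-1)\delta_0$, whereas the pairings converge to $-s\,\delta_0$. Again, no estimate that is linear in the defect can hold.
\end{example}

\begin{thebibliography}{99}

\bibitem{AFP} L.~Ambrosio, N.~Fusco, D.~Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

\bibitem{Anz} G.~Anzellotti, \emph{Pairings between measures and bounded functions and compensated compactness}, Ann. Mat. Pura Appl. (4) \textbf{135} (1983), 293--318.

\bibitem{BL} L.~Beck, P.~Lahti, \emph{A note on the weak* and pointwise convergence of BV functions}, arXiv:2009.09889.

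\bibitem{CDLP} M.~Carriero, G.~Dal Maso, A.~Leaci, E.~Pascali, \emph{Relaxation of the nonparametric Plateau problem with an obstacle}, J. Math. Pures Appl. (9) \textbf{67} (1988), 359--396.

\bibitem{CLP} M.~Carriero, A.~Leaci, E.~Pascali, \emph{On the semicontinuity and the relaxation for integrals with respect to the Lebesgue measure added to integrals with respect to a Radon measure}, Ann. Mat. Pura Appl. (4) \textbf{149} (1987), 1--21.

\bibitem{CF} G.-Q.~Chen, H.~Frid, \emph{Divergence-measure fields and hyperbolic conservation laws}, Arch. Ration. Mech. Anal. \textbf{147} (1999), 89--118.

\bibitem{CDS} G.~E.~Comi, V.~De Cicco, G.~Scilla, \emph{Beyond $BV$: new pairings and Gauss--Green formulas for measure fields with divergence measure}, arXiv:2310.18730.

\bibitem{CL} G.~E.~Comi, G.~P.~Leonardi, \emph{Measures in the dual of $BV$: perimeter bounds and relations with divergence-measure fields}, arXiv:2407.06224.

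\bibitem{CD} G.~Crasta, V.~De Cicco, \emph{Anzellotti's pairing theory and the Gauss--Green theorem}, Adv. Math. \textbf{343} (2019), 935--970.

\bibitem{CDvar} G.~Crasta, V.~De Cicco, \emph{On the variational nature of the Anzellotti pairing}, arXiv:2207.06469.

\bibitem{CDM} G.~Crasta, V.~De Cicco, A.~Malusa, \emph{Pairings between bounded divergence-measure vector fields and BV functions}, Adv. Calc. Var. \textbf{15} (2022), 787--810; arXiv:1902.06052.

\bibitem{CDM2} G.~Crasta, V.~De Cicco, A.~Malusa, \emph{On the divergence of the composition of irregular fields with BV functions}, arXiv:2604.14033.

\bibitem{DCP} E.~De Giorgi, F.~Colombini, L.~C.~Piccinini, \emph{Frontiere orientate di misura minima e questioni collegate}, Scuola Normale Superiore, Pisa, 1972.

\bibitem{DP} T.~De Pauw, W.~F.~Pfeffer, \emph{Distributions for which $\Div v=F$ has a continuous solution}, Comm. Pure Appl. Math. \textbf{61} (2008), 230--260.

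\bibitem{FS} E.~Ficola, T.~Schmidt, \emph{Lower semicontinuity and existence results for anisotropic TV functionals with signed measure data}, arXiv:2404.07631, version of January 2026.

\bibitem{FS2} E.~Ficola, T.~Schmidt, \emph{Existence theory for linear-growth variational integrals with signed measure data}, arXiv:2505.11279.

\bibitem{La} P.~Lahti, \emph{Strict and pointwise convergence of BV functions in metric spaces}, J. Math. Anal. Appl. \textbf{455} (2017), 1005--1021.

\bibitem{MZ} N.~G.~Meyers, W.~P.~Ziemer, \emph{Integral inequalities of Poincar\'e and Wirtinger type for BV functions}, Amer. J. Math. \textbf{99} (1977), 1345--1360.

\bibitem{PT} N.~C.~Phuc, M.~Torres, \emph{Characterizations of signed measures in the dual of $BV$ and related isometric isomorphisms}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{17} (2017), 385--417.

\bibitem{SS} C.~Scheven, T.~Schmidt, \emph{BV supersolutions to equations of 1-Laplace and minimal surface type}, J. Differential Equations \textbf{261} (2016), 1904--1932.

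\bibitem{Sch} T.~Schmidt, \emph{Isoperimetric conditions, lower semicontinuity, and existence results for perimeter functionals with measure data}, arXiv:2302.13396.

\end{thebibliography}

\end{document}
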